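\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\df}{\mathrm{def}}

\begin{document}

\title[Non-reflexive duals over non-archimedean fields]
{Non-reflexive dual spaces, and the quotients $E''/E,$
over non-spherically complete fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46S10, 46B10.
Secondary: 03E05, 20K25, 54C35.}
\keywords{non-archimedean Banach spaces; reflexivity of dual spaces;
quasi-reflexive spaces; functionals on infinite products;
stationary sets}

\begin{abstract}
Let $K$ be a complete non-archimedean valued field which is not
spherically complete, such as $\mathbb{C}_p.$
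We show, in ZFC, that the dual of a Banach space over $K$ need not be
reflexive.

More precisely, every Banach space $F$ over $K$ (subject only to a bound
by the first measurable cardinal, if there is one) is isometric to
$E''/E$ for some Banach space $E$ that embeds isometrically in $E''.$
The dual $E'$ is then reflexive if and only if $F'=\{0\}.$
The case $F=K$ gives a non-archimedean counterpart of James's space.

We also find a closed subalgebra of $\ell^\infty$ which is a dual space,
and has codimension one in its bidual.
\end{abstract}
\maketitle

Over a non-spherically complete field, reflexivity is very common.
Every Banach space of countable type is reflexive, and so is its dual
\cite[4.16, 4.17]{vR}.
So are $c_0(I)$ and $\ell^\infty(I)$ for every set $I$ below the first
measurable cardinal \cite[4.21]{vR}, and so is every space built from
$K$ by transfinitely iterating sums and products over such sets.
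The last class has recently been analyzed by Mihara \cite{M1,M2}.
Non-reflexive closed subspaces of $\ell^\infty$ do exist
(\cite[Chapter~4]{vR}, \cite{PS}).
But this theory leaves open a basic question, to which we have found no
answer in the literature: measurable cardinals aside, is every
{\em dual} space reflexive?
We answer it in the negative, and determine how reflexivity can fail
(Theorems~\ref{T.main} and~\ref{T.linfty}, Corollary~\ref{C.duals}).

The closest earlier work is on abelian groups, where Eda and Ohta
\cite{EO} gave the corresponding negative answer for the functor
$\mathrm{Hom}(-,\mathbb{Z});$ see \cite{Oh} and \cite{EM} for further
constructions of groups with prescribed failure of reflexivity.
From that work we take the idea of using continuous functions on a
stationary, co-stationary subset of $\omega_1,$ and of computing a
bidual as an inverse limit.
The case $F=K$ of Theorem~\ref{T.main} is an adaptation of those ideas.
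For general $F,$ which may have no nonzero functionals at all, we use in
addition a space of lifts of $F$-valued functions.
The real prototypes of our results are James's space \cite{James} and
Lindenstrauss's theorem that every separable real Banach space has the
form $E''/E$ \cite{Lind}, but their methods are not used here.

\section{Definitions, and functionals on products}\label{S.first}

We begin with our conventions.

\begin{definition}\label{D.basic}
In all that follows, $K$ is a field, complete under a nontrivial
non-archimedean absolute value, and not spherically complete.
Banach spaces are over $K,$ their norms satisfy the ultrametric
inequality, and $\cong$ denotes isometric isomorphism.

We write $E'$ for the dual of a Banach space $E,$ with the norm
$\|\varphi\|=\sup_{x\neq 0}|\varphi(x)|/\|x\|,$ and $j_E:E\to E''$ for
the canonical map.
The space $E$ is {\em polar} if $j_E$ is an isometry, and
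{\em reflexive} if $j_E$ is a surjective isometry.
The {\em defect} of $E$ is the Banach space
\begin{equation}\label{d.def}
\df(E)\ =\ E''/\,\overline{j_E(E)}.
\end{equation}

For Banach spaces $V_i$ $(i\in I),$ we write $\prod_I V_i$ for the space
of bounded families $(a_i)$ with $a_i\in V_i,$ under the supremum norm,
and $\bigoplus_I V_i$ for the closed subspace of families tending
to~$0.$
When all $V_i$ equal $K,$ these are $\ell^\infty(I)$ and $c_0(I);$
and $\ell^\infty$ means $\ell^\infty(\N).$
For a topological space $X,$ we write $C(X,V)$ for the space of
{\em bounded} continuous maps $X\to V,$ and $C(X)$ for $C(X,K).$

A set is {\em small} if it carries no countably complete nonprincipal
ultrafilter.
A Banach space is {\em small} if some small subset spans a dense
subspace.
\end{definition}

Countable sets and $\omega_1$ are small, and if there are no measurable
cardinals, then every set is small \cite[Chapter~10]{Jech}.
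A complete discretely valued field is spherically complete, so $|K|$ is
dense in $[0,\infty).$
Hence the norm of a functional is the supremum of its absolute values on
the closed unit ball.

Our hypothesis on $K$ enters through the following theorem
\cite[4.21]{vR}.
\begin{equation}\label{d.Los}
\begin{minipage}[c]{0.85\textwidth}
If $I$ is small, then every $g\in\ell^\infty(I)'$ has the form
$g(u)=\sum_i c_i u_i$ for some $(c_i)\in c_0(I).$
\end{minipage}
\end{equation}

The next lemma is a known consequence, whose short proof we include.
It reduces a map on a product to maps on a space of scalar families, by
fixing an element and rescaling its components, as in
\cite[Lemma~2]{BN}.

\begin{lemma}\label{L.prod}
Let $(V_i)_{i\in I}$ be Banach spaces, with $I$ small.
Then the natural pairings give
\begin{equation}\label{d.proddual}
(\textstyle\bigoplus_I V_i)'\cong\prod_I V_i'\qquad\text{and}\qquad
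(\prod_I V_i)'\cong\bigoplus_I V_i'.
\end{equation}
Hence if all the $V_i$ are reflexive, so are $\bigoplus_I V_i$ and
$\prod_I V_i.$
\end{lemma}

\begin{proof}
The first identification is immediate.
For the second, let $\varphi$ be a continuous functional on
$\prod_I V_i,$ with restrictions $\varphi_i\in V_i'.$
Given $a=(a_i)\in\prod_I V_i,$ apply~(\ref{d.Los}) to the functional
$u\mapsto\varphi((u_ia_i)).$
We find that $\varphi_i(a_i)\to 0$ and
$\varphi(a)=\sum_i\varphi_i(a_i).$
If infinitely many $\varphi_i$ had norm greater than some
$\varepsilon>0,$ we could choose $a$ in the unit ball with
$|\varphi_i(a_i)|>\varepsilon$ for all those $i,$ a contradiction.
So $(\varphi_i)\in\bigoplus_I V_i',$ and clearly
$\|\varphi\|=\sup_i\|\varphi_i\|.$
Conversely, every element of $\bigoplus_I V_i'$ defines a functional in
this way.

The last assertion follows on applying~(\ref{d.proddual}) twice.
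\end{proof}

The question of whether $E'$ is reflexive depends only on the defect
of~$E:$

\begin{lemma}\label{L.def}
For every Banach space $E,$ the space $E'$ is polar, and
$\df(E')\cong\df(E)'.$
\end{lemma}

\begin{proof}
Let $r:E'''\to E'$ be the adjoint of $j_E.$
Then $r$ and $j_{E'}$ have norm $\leq 1,$ and $r\,j_{E'}$ is the
identity; so $j_{E'}$ is an isometry.
The map $1-j_{E'}\,r$ is a projection of $E'''$ onto $\ker(r)$ with
kernel $j_{E'}(E'),$ and has norm $\leq 1$ by the ultrametric
inequality.
Thus $\df(E')\cong\ker(r).$
But $\ker(r)$ consists of the functionals on $E''$ that vanish on
$j_E(E),$ so it is $\df(E)'.$
\end{proof}

So to get a non-reflexive dual, we need a space whose defect has a
nonzero functional.
We shall in fact prescribe the defect.

\section{Reflexive pieces, and how to assemble them}\label{S.pieces}

Our spaces will be built from reflexive pieces of two kinds.
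The first kind comes from presenting an arbitrary small space as a
quotient.

Recall that for $0<t\leq 1,$ a family $(f_i)$ of nonzero vectors is
{\em $t$-orthogonal} if
$\|\sum c_if_i\|\geq t\max_i\|c_if_i\|$ for all finite linear
combinations, and {\em orthogonal} if this holds with $t=1.$
We use two standard facts.
Every finite-dimensional normed space has a $t$-orthogonal basis for
each $t<1$ \cite[Chapter~3]{vR}.
Every closed subspace of a space $c_0(I)$ has an orthogonal base, that
is, an orthogonal family with dense span
(Gruson's theorem; see \cite[Theorem~5.9]{vR}).

\begin{lemma}\label{L.present}
If $F$ is a small Banach space, then there are a reflexive Banach space
$P$ and a reflexive closed subspace $Q\subseteq P$ with $P/Q\cong F.$
\end{lemma}

\begin{proof}
Let $X\subseteq F$ be a small set whose span $F_0$ is dense.
For each finite subset of $X$ and each rational $t\in(0,1),$ choose a
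$t$-orthogonal basis for the span of that subset, scaled so that its
members have norms in $(t,1].$
Collect all the chosen vectors in a family $(f_i)_{i\in I}.$
Then $\card(I)\leq\max(\card(X),\aleph_0),$ so $I$ is small.

Let $P=c_0(I),$ and define $q:P\to F$ by $q((c_i))=\sum c_if_i.$
Then $\|q\|\leq 1,$ and for each $t$ as above, every $y\in F_0$ has a
preimage of norm $\leq t^{-2}\|y\|.$
The same then holds for every $y\in F,$ since we can write
$y=\sum_{n\geq 0}y_n$ with $y_n\in F_0$ and
$\|y_n\|\leq 2^{-n}\|y\|.$
Hence $P/Q\cong F,$ where $Q=\ker(q).$

By Lemma~\ref{L.prod}, $P$ is reflexive.
Let $(b_j)_{j\in J}$ be an orthogonal base of $Q,$ so that
$Q\cong\bigoplus_J Kb_j.$
By the same lemma, $Q$ will be reflexive if $J$ is small.
For $j\in J,$ let $I_j$ be the finite set of coordinates at which $b_j$
attains its norm, and let $b_j^*$ be the truncation of $b_j$ to $I_j.$
Since $\|b_j-b_j^*\|<\|b_j\|,$ the $b_j^*$ are again orthogonal, hence
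linearly independent.
So each finite subset of $I$ occurs as $I_j$ for only finitely many $j,$
and $\card(J)\leq\max(\card(I),\aleph_0).$
\end{proof}

The second kind of piece is a function space.
A topological space is {\em scattered} if each of its nonempty subsets
has a relatively isolated point.

\begin{lemma}\label{L.scattered}
Let $X$ be a countable scattered Hausdorff space in which each point has
a countable base of clopen neighborhoods, and let $V$ be a reflexive
Banach space.
Then $C(X,V)$ is reflexive.
\end{lemma}

\begin{proof}
Call a clopen set $U\subseteq X$ {\em good} if $C(U,V)$ is reflexive.
A clopen subset of a good set is good, since both summands of a
reflexive direct sum are reflexive.
Let $O$ be the union of the good sets.
Every clopen $U\subseteq O$ is a disjoint union of countably many good
sets $U_n;$ so $C(U,V)\cong\prod_n C(U_n,V),$ and $U$ is good by
Lemma~\ref{L.prod}.
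It therefore suffices to show that $O=X.$

If not, let $x$ be an isolated point of $X-O.$
Choose a base $U_0\supseteq U_1\supseteq\cdots$ of clopen neighborhoods
of $x,$ with $U_0-\{x\}\subseteq O.$
The sets $U_n-U_{n+1}$ are good.
Sending $f\in C(U_0,V)$ to its value at $x,$ together with the
restrictions of $f-f(x)$ to these sets, gives
\begin{equation}\label{d.annuli}
C(U_0,V)\ \cong\ V\oplus\textstyle\bigoplus_n C(U_n-U_{n+1},V);
\end{equation}
the map is isometric by the ultrametric inequality.
So $U_0$ is good, contradicting $x\notin O.$
\end{proof}

We next give a criterion for a space assembled from reflexive pieces to
be the bidual of a given subspace.

\begin{lemma}\label{L.bidual}
Let $G$ be a Banach space, and $(\pi_i)$ a family of projections on $G$
of norm $\leq 1,$ indexed by a directed set, such that
$\pi_i\pi_j=\pi_j\pi_i=\pi_i$ for $i\leq j.$
Let $E$ be a closed subspace of $G$ containing all the ranges
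$G_i=\pi_i(G).$
Suppose that\\[.2em]
\textup{(i)}~ each $G_i$ is reflexive;\\[.2em]
\textup{(ii)}~ $\|x\|=\sup_i\|\pi_ix\|$ for all $x\in G,$ and every
bounded family of elements $y_i\in G_i$ satisfying $\pi_iy_j=y_i$
$(i\leq j)$ has the form $(\pi_ix)$ for some $x\in G;$ and\\[.2em]
\textup{(iii)}~ for every $\varphi\in E',$ the functionals
$\varphi\,\pi_i|_E$ converge in norm to $\varphi.$\vspace{.2em}

Then $j_E$ extends to an isometric isomorphism $G\to E''.$
In particular, $E$ is polar and $\df(E)\cong G/E.$
\end{lemma}

\begin{proof}
Let $D_i=\{\psi\,\pi_i|_E\mid\psi\in G_i'\}\subseteq E'.$
These are isometric copies of the spaces $G_i'.$
They increase with $i,$ and by~(iii), their union $D$ is dense in $E'.$

For $x\in G$ and $\varphi\in D_i,$ put
$\hat{x}(\varphi)=\varphi(\pi_ix).$
This is unchanged when $i$ is increased, so it defines a linear
functional on $D.$
By~(i), its norm on $D_i$ is $\|\pi_ix\|.$
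Hence by~(ii), it extends to an element $\hat{x}\in E''$ of norm
$\|x\|.$
If $x\in E,$ then $\hat{x}$ agrees with $j_E(x)$ on $D,$ and so equals
it.

To see that $x\mapsto\hat{x}$ is onto, let $\Phi\in E''.$
By~(i), the restriction of $\Phi$ to $D_i$ is evaluation at a unique
$y_i\in G_i,$ and $\|y_i\|\leq\|\Phi\|.$
For $i\leq j$ and $\varphi\in D_i,$ we have
$\varphi(y_i)=\Phi(\varphi)=\varphi(y_j)=\varphi(\pi_iy_j),$ whence
$\pi_iy_j=y_i.$
Taking $x$ as in~(ii), we get $\hat{x}=\Phi.$
\end{proof}

\section{Functions on a set of countable ordinals}\label{S.S}

Recall that a subset of $\omega_1$ is {\em stationary} if it meets every
closed unbounded subset.
Fodor's lemma says that a function $\rho$ on a stationary set satisfying
$\rho(\delta)<\delta$ for all $\delta$ is constant on a stationary
subset.
The nonzero countable limit ordinals can be partitioned into two
stationary sets.
(For these facts, see \cite[Chapter~8]{Jech}.)
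We fix one part $T$ of such a partition, arranging that $\omega\in T,$
and put
\begin{equation}\label{d.S}
S\ =\ \omega_1-T,\qquad S_\gamma\ =\ S\cap[0,\gamma]\quad
(\gamma<\omega_1).
\end{equation}
We give $S$ the topology induced by the order topology of $\omega_1.$
Each $S_\gamma$ is clopen in $S,$ and satisfies the hypotheses of
Lemma~\ref{L.scattered}.

The two parts of the partition have different roles.
The stationarity of $S$ gives each continuous function a value at
infinity.
The stationarity of $T$ provides gaps in $S,$ at which the supports of a
sequence of functions can accumulate without destroying the continuity
of their sum.
Both statements in the next lemma are standard.

\begin{lemma}\label{L.stat}
\textup{(i)}~ Every continuous map $g$ from $S$ to a metric space is
constant on $S-S_\gamma$ for some $\gamma<\omega_1.$\\[.2em]
\textup{(ii)}~ If $\Gamma\subseteq\omega_1$ is unbounded, and
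$\sigma:\Gamma\to\omega_1$ is any function, then there are
$\beta_1<\beta_2<\cdots$ in $\Gamma$ with $\sigma(\beta_n)<\beta_{n+1}$
for all $n,$ and with $\sup_n\beta_n\in T.$
\end{lemma}

\begin{proof}
(i): Fix $m\geq 1.$
For each nonzero limit ordinal $\delta\in S,$ choose
$\rho(\delta)<\delta$ such that $g(S_\delta-S_{\rho(\delta)})$ has
diameter $\leq 1/m.$
By Fodor's lemma, $\rho$ takes some value $\gamma_m$ on an unbounded
set; so $g(S-S_{\gamma_m})$ has diameter $\leq 1/m.$
Now let $\gamma=\sup_m\gamma_m.$

(ii): The nonzero limit ordinals $\delta$ such that $\Gamma\cap\delta$
is cofinal in $\delta$ and $\sigma(\Gamma\cap\delta)\subseteq\delta$
form a closed unbounded set.
Take such a $\delta$ in $T,$ and choose the $\beta_n$ recursively in
$\Gamma\cap\delta,$ with supremum~$\delta.$
\end{proof}

Let us call the constant in~(i) the {\em eventual value} of $g.$
For a Banach space $V,$ let $C_e(S,V)$ be the subspace of $C(S,V)$
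consisting of the functions with eventual value $0.$
A functional on this space can only see a bounded part of $S:$

\begin{lemma}\label{L.bdd}
If $V$ is a Banach space and $\varphi\in C_e(S,V)',$ then there is a
$\gamma<\omega_1$ such that $\varphi(p)=0$ for every $p\in C_e(S,V)$
that vanishes on $S_\gamma.$
\end{lemma}

\begin{proof}
Suppose not.
For each $\beta<\omega_1,$ choose $p_\beta$ vanishing on $S_\beta,$ with
$\|p_\beta\|\leq 1$ and $\varphi(p_\beta)\neq 0,$ and choose
$\sigma(\beta)$ so that $p_\beta$ vanishes outside $S_{\sigma(\beta)}.$
For some $m\geq 1,$ the set
$\Gamma=\{\beta\mid|\varphi(p_\beta)|\geq 1/m\}$ is unbounded.
Take $\beta_n\in\Gamma$ as in Lemma~\ref{L.stat}(ii), with supremum
$\delta\in T.$

Each $p_{\beta_n}$ vanishes outside $S_{\beta_{n+1}}-S_{\beta_n}.$
Because $\delta\notin S,$ these sets, together with $S_{\beta_1}$ and
$S-S_\delta,$ partition $S$ into clopen sets.
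So for every $u\in\ell^\infty,$ the pointwise sum
$\sum_n u_np_{\beta_n}$ belongs to $C_e(S,V),$ and has norm
$\leq\|u\|.$
Applying~(\ref{d.Los}) to
$u\mapsto\varphi(\sum_n u_np_{\beta_n}),$ we get
$\varphi(p_{\beta_n})\to 0,$ contrary to the choice of $\Gamma.$
\end{proof}

We shall also need to lift functions through a quotient map.

\begin{lemma}\label{L.lift}
Let $Q$ be a closed subspace of a Banach space $P,$ and $q:P\to P/Q$ the
quotient map.
Then every $g\in C_e(S,P/Q)$ has the form $q\,p$ with $p\in C_e(S,P).$
\end{lemma}

\begin{proof}
We may assume $g\neq 0.$
The closed balls of radius $\|g\|/2$ partition $P/Q$ into open sets.
In each ball that meets $g(S),$ choose a point of $g(S),$ and a preimage
of that point of norm $\leq 2\|g\|.$
This gives a locally constant $p_0:S\to P$ with $\|p_0\|\leq 2\|g\|$ and
$\|g-q\,p_0\|\leq\|g\|/2.$
Repeating the construction with $g-q\,p_0,$ and so on, and summing, we
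get a bounded continuous lift of $g.$
Finally, multiply this lift by the characteristic function of a set
$S_\gamma$ outside which $g$ vanishes.
\end{proof}

\section{Prescribing the defect}\label{S.main}

The first candidate for a space of defect $F$ is $C_e(S,F),$ sitting
inside $C(S,F).$
But this space contains a copy of $F,$ so it is not even polar unless
$F$ is.
We therefore replace each $F$-valued function by a family of $P$-valued
lifts, one on each initial segment of $S.$
It is important that these lifts are {\em not} required to agree with
one another.
This freedom makes the functions lying over $0$ into a product, to which
Lemma~\ref{L.prod} applies.

\begin{theorem}\label{T.main}
For every small Banach space $F,$ there is a polar Banach space $E$ such
that
\begin{equation}\label{d.main}
E''/E\ \cong\ F.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{L.present}, we may assume $F=P/Q,$ with $P$ and $Q$
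reflexive.
Let $q:P\to F$ be the quotient map, and define a closed subspace of
$\prod_{\alpha<\omega_1}C(S_\alpha,P)$ by
\begin{equation}\label{d.G}
G\ =\ \{\,x=(x_\alpha)\mid q\,x_\alpha=(q\,x_\beta)|_{S_\alpha}
\text{ whenever }\alpha<\beta\,\}.
\end{equation}
For $x\in G,$ the functions $q\,x_\alpha$ fit together to give a
function $\overline{x}\in C(S,F).$
Let $\lambda(x)\in F$ be its eventual value, and put
\begin{equation}\label{d.E}
E\ =\ \ker(\lambda).
\end{equation}

We identify each $p\in C(S,P)$ with the family $(p|_{S_\alpha})\in G.$
The linear map $\lambda$ has norm $\leq 1,$ and sends the constant
function with value $v\in P$ to $q(v).$
Hence $\lambda$ induces an isometric isomorphism $G/E\to F.$

For $\gamma<\omega_1,$ let $\pi_\gamma:G\to G$ multiply every component
by the characteristic function of $S_\gamma.$
These maps are projections of norm $\leq 1,$ they satisfy
$\pi_\beta\pi_\gamma=\pi_{\min(\beta,\gamma)},$ and their ranges
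$G_\gamma$ lie in $E.$
The theorem will follow once we verify conditions (i)--(iii) of
Lemma~\ref{L.bidual}.

(i): An element $x\in G_\gamma$ is specified by an arbitrary function
$x_\gamma\in C(S_\gamma,P),$ together with the differences
$x_\alpha-x_\gamma$ on $S_{\min(\alpha,\gamma)}$ $(\alpha\neq\gamma).$
These differences form an arbitrary bounded family of continuous
$Q$-valued functions.
By the ultrametric inequality, this description preserves norms, so
\begin{equation}\label{d.Ggamma}
G_\gamma\ \cong\ C(S_\gamma,P)\ \oplus\
\textstyle\prod_{\alpha\neq\gamma}C(S_{\min(\alpha,\gamma)},Q).
\end{equation}
This space is reflexive by Lemmas~\ref{L.scattered} and~\ref{L.prod},
since $\omega_1$ is small.

(ii): Clearly $\|x\|=\sup_\gamma\|\pi_\gamma x\|.$
Given a bounded family $y^{(\gamma)}\in G_\gamma$ with
$\pi_\beta y^{(\gamma)}=y^{(\beta)}$ for $\beta\leq\gamma,$ define
$x_\alpha=y^{(\alpha)}_\alpha.$
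For $\alpha\leq\gamma$ we have $y^{(\gamma)}_\alpha=x_\alpha,$ since
$\pi_\alpha$ does not change the $\alpha$-th component.
Thus any two components of $x$ are components of a single element of
$G,$ so $x\in G.$
For $\alpha>\gamma,$ the relation
$\pi_\gamma y^{(\alpha)}=y^{(\gamma)}$ says that $y^{(\gamma)}_\alpha$
is $x_\alpha$ cut down to $S_\gamma.$
Hence $\pi_\gamma x=y^{(\gamma)}$ for all $\gamma.$

(iii): Consider the subspace
\begin{equation}\label{d.W}
W\ =\ \{x\in G\mid\overline{x}=0\}\ =\
\textstyle\prod_{\alpha<\omega_1}C(S_\alpha,Q)
\end{equation}
of $E.$
If $x\in E,$ then Lemma~\ref{L.lift} gives $p\in C_e(S,P)$ with
$q\,p=\overline{x},$ and then $x-p\in W.$
So
\begin{equation}\label{d.sum}
E\ =\ W+C_e(S,P).
\end{equation}

Now let $\varphi\in E'.$
By Lemma~\ref{L.prod}, the restriction of $\varphi$ to $W$ is given by a
family of functionals on the factors of~(\ref{d.W}) that tends to $0.$
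It therefore involves only countably many components.
If $\gamma$ bounds the indices of those components, then $\pi_\gamma$
does not change any of them, so $\varphi\,\pi_\gamma=\varphi$ on $W.$
By Lemma~\ref{L.bdd}, we also have $\varphi\,\pi_\gamma=\varphi$ on
$C_e(S,P)$ for all sufficiently large $\gamma.$
In view of~(\ref{d.sum}), $\varphi\,\pi_\gamma|_E=\varphi$ for all
sufficiently large $\gamma,$ as required.
\end{proof}

Combining this with Lemma~\ref{L.def}, we get

\begin{corollary}\label{C.duals}
The defect of every dual space is a dual space.
Conversely, for every small Banach space $F,$ there is a dual space $D$
with $D''/D\cong F'.$

In particular, there are non-reflexive dual spaces over $K.$\qed
\end{corollary}

The simplest case deserves to be stated explicitly.

\begin{corollary}\label{C.James}
The space $E=C_e(S,K)$ is polar, has codimension one in $E'',$ and is
isometrically isomorphic to $E''.$
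Each of the iterated duals $E',\,E'',\,E''',\dots$ likewise has
codimension one in its bidual.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{T.main}, take $F=P=K$ and $Q=\{0\}.$
Then $G=C(S)$ and $E=C_e(S,K).$
The map $f\mapsto(f-\lambda(f),\,\lambda(f))$ shows that
$E''\cong G\cong E\oplus K.$
Since $\omega\in T,$ the clopen set $S_\omega$ is countably infinite and
discrete, so $E$ has $\ell^\infty$ as a direct summand.
As $\ell^\infty\oplus K\cong\ell^\infty,$ we get $E\oplus K\cong E.$
The last sentence follows from Lemma~\ref{L.def}.
\end{proof}

Remark: For any Banach space $F,$ either $F'=\{0\},$ or all the iterated
duals of $F$ are nonzero.
So by Lemma~\ref{L.def}, either $E'$ is already reflexive, or no
iterated dual of $E$ is.
Theorem~\ref{T.main} shows that both possibilities occur, with every
small defect that Lemma~\ref{L.def} allows.

\section{An example inside $\ell^\infty$}\label{S.linfty}

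The space $\ell^\infty$ is reflexive, as are the duals of all spaces of
countable type.
One might hope that a dual space which embeds in $\ell^\infty$ is still
reflexive.
We show that it need not be, by attaching a countable dense set to $S,$
following a construction of Franklin and Rajagopalan \cite{FR}.

Choose infinite, co-infinite sets $A_\gamma\subseteq\N$
$(\gamma<\omega_1)$ such that
\begin{equation}\label{d.tower}
A_\beta-A_\gamma\text{ is finite, and }A_\gamma-A_\beta
\text{ is infinite, whenever }\beta<\gamma.
\end{equation}
Such sets are obtained by the usual recursion, diagonalizing at each
step against the countably many sets already chosen.
Let $Y$ be the {\em disjoint} union of $\N$ and $S,$ and put
\begin{equation}\label{d.Y}
Y_\gamma\ =\ A_\gamma\cup S_\gamma,\qquad
\U\ =\ \{Y_\gamma\cup D\mid\gamma<\omega_1,\ D\subseteq\N
\text{ finite}\}.
\end{equation}
By~(\ref{d.tower}), $\U$ is directed under inclusion.

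Give $Y$ the topology generated by the sets $Y_\gamma,$ the finite
subsets of $\N,$ and the complements of these sets.
The points of $\N$ are isolated.
A point $\gamma>0$ of $S$ has a base of neighborhoods
$Y_\gamma-(Y_\beta\cup D),$ where $\beta<\gamma$ and $D\subseteq\N$ is
finite; for $\gamma=0,$ one omits $Y_\beta.$
It follows that $Y$ is Hausdorff, that $S$ keeps its previous topology,
and, by~(\ref{d.tower}), that $\N$ is dense.
The members of $\U$ are clopen, cover $Y,$ and satisfy the hypotheses of
Lemma~\ref{L.scattered}.
(A nonempty subset of $Y$ either meets $\N,$ or has a least element,
which is isolated in it.)

Let $E_1$ be the closed hyperplane of $C(Y)$ consisting of the functions
whose restriction to $S$ has eventual value $0.$
The following is the analog of Lemma~\ref{L.bdd}.
Its proof takes more care, because a member of $E_1$ need not vanish
outside any member of $\U.$

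\begin{lemma}\label{L.tight}
For every $\varphi\in E_1'$ and every $\varepsilon>0,$ there is a
$U\in\U$ such that $|\varphi(f)|\leq\varepsilon$ whenever $f\in E_1$
vanishes on $U$ and $\|f\|\leq 1.$
\end{lemma}

\begin{proof}
Suppose that $\beta_1<\beta_2<\cdots$ are countable ordinals whose
supremum $\delta$ lies in $T,$ and consider the clopen sets
\begin{equation}\label{d.Zn}
Z_n\ =\ Y_\delta-(Y_{\beta_1}\cup\dots\cup Y_{\beta_n}\cup D_n),
\quad\text{where }D_n=\{0,\dots,n\}\subseteq\N.
\end{equation}
Since $\delta\notin S,$ the space $Y$ is covered by the open sets
$Y-Y_\delta,$ $Y_{\beta_m}$ and $D_m.$
Each of these meets only finitely many $Z_n,$ so the family $(Z_n)$ is
locally finite.
Hence if $f_n\in C(Y)$ vanishes outside $Z_n$ and has norm $\leq 1,$
then $u\mapsto\sum_n u_nf_n$ is a bounded linear map
$\ell^\infty\to E_1.$
By~(\ref{d.Los}), we conclude that
\begin{equation}\label{d.null}
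\varphi(f_n)\to 0\text{ for every such sequence }(f_n).
\end{equation}

For $k\in\N,$ let $e_k\in E_1$ be the characteristic function of
$\{k\},$ and put
\[
B\ =\ \{k\in\N\mid|\varphi(e_k)|>\varepsilon\}.
\]
We claim that
\begin{equation}\label{d.B}
B-A_{\beta_0}\text{ is finite for some }\beta_0<\omega_1.
\end{equation}

Assume the contrary, and consider any $\beta.$
If the infinite set $B-A_\beta$ met every $A_\gamma$ in a finite set, it
would be clopen and discrete in $Y.$
Every bounded function on it, extended by $0,$ would then lie in $E_1,$
and~(\ref{d.Los}) would contradict the definition of $B.$
So there is an ordinal $\sigma(\beta)$ for which
$(B\cap A_{\sigma(\beta)})-A_\beta$ is infinite.
Choose $\beta_n$ for this function $\sigma$ as in
Lemma~\ref{L.stat}(ii).
By~(\ref{d.tower}), all but finitely many elements of
$(B\cap A_{\sigma(\beta_n)})-A_{\beta_n}$ lie in $Z_n,$ so we can pick
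$k_n\in B\cap Z_n.$
The functions $e_{k_n}$ now contradict~(\ref{d.null}).
This proves~(\ref{d.B}).

Next, if $g\in C(Y)$ vanishes on $S,$ then for every $u\in\ell^\infty,$
the function equal to $u_kg(k)$ at $k\in\N$ and to $0$ on $S$ is
continuous, and lies in $E_1.$
So~(\ref{d.Los}) gives $\varphi(g)=\sum_k g(k)\varphi(e_k).$
In particular,
\begin{equation}\label{d.small}
|\varphi(g)|\leq\varepsilon\text{ for every }g\in C(Y)
\text{ of norm }\leq 1\text{ that vanishes on }S\cup B.
\end{equation}

Now suppose that the conclusion of the lemma fails.
For $\beta\geq\beta_0,$ the set $Y_\beta\cup B$ belongs to $\U$
by~(\ref{d.B}).
So there is an $h_\beta\in E_1$ vanishing on this set, with
$\|h_\beta\|\leq 1$ and $|\varphi(h_\beta)|>\varepsilon.$
Choose $\tau(\beta)$ so that $h_\beta$ vanishes on $S-S_{\tau(\beta)}.$
Apply Lemma~\ref{L.stat}(ii) to $\tau,$ getting a new sequence
$\beta_1<\beta_2<\cdots,$ and form the corresponding sets~(\ref{d.Zn}).
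Let $f_n$ be the product of $h_{\beta_n}$ and the characteristic
function of $Z_n.$

On $S,$ the function $h_{\beta_n}$ vanishes outside
$S_{\tau(\beta_n)}-S_{\beta_n}\subseteq Z_n.$
Hence $h_{\beta_n}-f_n$ vanishes on $S,$ and it clearly vanishes on $B.$
By~(\ref{d.small}) and the ultrametric inequality,
$|\varphi(f_n)|>\varepsilon$ for all $n,$ again
contradicting~(\ref{d.null}).
\end{proof}

We can now prove

\begin{theorem}\label{T.linfty}
There is a closed unital subalgebra $J$ of $\ell^\infty,$ containing
$c_0(\N),$ which is isometrically a dual space, and satisfies
$\dim_K(J''/J)=1.$
\end{theorem}

\begin{proof}
Since $\N$ is dense in $Y$ and consists of isolated points, restriction
to $\N$ identifies $C(Y)$ isometrically with a closed unital subalgebra
$J$ of $\ell^\infty$ containing $c_0(\N).$

Apply Lemma~\ref{L.bidual} with $G=C(Y)$ and $E=E_1,$ taking for
$\pi_U$ $(U\in\U)$ multiplication by the characteristic function of $U.$
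The range of $\pi_U$ is a copy of $C(U)$ contained in $E_1,$ and is
reflexive by Lemma~\ref{L.scattered}.
Condition~(ii) holds because $\U$ is a directed open cover of $Y,$ and
condition~(iii) is Lemma~\ref{L.tight}.
Hence $J\cong E_1''$ and $\df(E_1)\cong K.$
So $J$ is a dual space, and two applications of Lemma~\ref{L.def} give
$\df(J)\cong K''\cong K.$
\end{proof}

Taking direct sums of $n$ copies of $J,$ we get, for every $n\geq 1,$ a
dual space in $\ell^\infty$ of codimension $n$ in its bidual.

\section{Can the hypotheses be relaxed?}\label{S.further}

The assumption on $K$ cannot be dropped from Theorem~\ref{T.main}.
Over a spherically complete field, only finite-dimensional spaces are
reflexive \cite[4.16]{vR}, and there $c_0(\N)$ embeds in every
infinite-dimensional Banach space.
The Hahn--Banach theorem, valid over such fields, then shows that every
infinite-dimensional space has infinite-dimensional defect.
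Nor can the space $E$ of Corollary~\ref{C.James} be replaced by one of
countable type, since over our fields such spaces are reflexive.

The smallness of $F$ was used only to obtain the presentation in
Lemma~\ref{L.present}.
The proof of Theorem~\ref{T.main} applies to every quotient of a
reflexive space by a reflexive closed subspace.
We do not know whether, in the presence of a measurable cardinal, every
Banach space is such a quotient, or is a defect.

We also do not know which spaces are defects of closed subspaces of
$\ell^\infty.$
By Theorem~\ref{T.linfty}, all the spaces $K^n$ are.

Finally, our examples depend on a partition of $\omega_1$ into
stationary sets.
For $K=\mathbb{C}_p,$ it would be interesting to know whether a closed
subspace of $\ell^\infty$ that is a non-reflexive dual space can be a
Borel subset of $K^\N.$

\end{document}
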